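\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\RA}{\mathsf{RA}}
\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\SRa}{\mathbf{S}\mathsf{Ra}}
\newcommand{\SNr}{\mathbf{S}\mathsf{Nr}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Str}{\mathsf{Str}\,}
\newcommand{\Cm}{\mathbf{Cm}\,}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\rp}{\mathbin{;}}
\newcommand{\con}[1]{{#1}^{\smile}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\act}{\mathsf{a}}
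\newcommand{\pp}{\mathsf{p}}
\newcommand{\cyl}[1]{\mathsf{c}_{#1}}
\newcommand{\sub}[2]{\mathsf{s}^{#1}_{#2}}

\begin{document}
\title[Barely canonical varieties]{Barely canonical varieties of relation algebras and cylindric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every axiomatization of a variety between $\RRA$ and $\RA_5$, or between $\RCA_\alpha$ and $\SNr_\alpha\CA_{\alpha+2}$ for any ordinal $\alpha\geq3$, contains infinitely many non-canonical sentences. The structures whose complex algebras lie in such a variety do not form an elementary class. In every infinite dimension there is an atomic representable cylindric algebra whose completion is not representable.
\end{abstract}
\maketitle

\section{\bf Introduction}
J\'onsson-Tarski~\cite{JT} embedded every Boolean algebra with operators $\bB$ in its \concept{canonical extension} $\bB^+$, the complex algebra of its structure of ultrafilters. A variety is \concept{canonical} if it is closed under canonical extensions. A first-order sentence about relation algebras, or about cylindric algebras of some dimension, is \concept{canonical} if its truth passes from every such algebra to its canonical extension. Monk showed that the variety $\RRA$ of representable relation algebras is canonical. Nevertheless, Hodkinson-Venema~\cite{HV} proved that it is only \concept{barely canonical}: each of its first-order axiomatizations contains infinitely many non-canonical sentences.

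Two earlier theorems point the same way. Hodkinson~\cite{H97} proved that $\RRA$ is not closed under the completions introduced by Monk~\cite{Monk}. Hirsch-Hodkinson~\cite{HH02} proved that $\Str\RRA$ is not elementary, where $\Str\V$ is the class of relational structures whose complex algebras are in $\V$. All three theorems are also known for the variety $\RCA_n$ of representable cylindric algebras of \emph{finite} dimension $n\geq3$; see \cite{BH,H97,HH09}.

The representable algebras are approximated by chains of canonical varieties. For relation algebras these are $\RA_n$, defined by $n$-dimensional relational bases~\cite{M83}, and $\SRa\CA_n$, defined by embeddings into $n$-dimensional cylindric algebras. We have
\[
\RRA\subseteq\SRa\CA_n\subseteq\RA_n\qquad(4\leq n<\omega),
\]
and both chains descend from $\RA$, at $n=4$, to their intersection $\RRA$. For cylindric algebras the approximations are the varieties $\SNr_\alpha\CA_{\alpha+k}\supseteq\RCA_\alpha$ of subalgebras of neat reducts. We refer to~\cite{HMT,HHbook} for these facts and for standard notation. The theorems above leave two problems.

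\begin{problem}\label{prob1}
Are $\RA_n$ and $\SRa\CA_n$ barely canonical for $5\leq n<\omega$? Is $\SNr_n\CA_{n+k}$ barely canonical for finite $n\geq3$ and $k\geq2$? Is $\Str\V$ elementary for any of these varieties?
\end{problem}

\begin{problem}\label{prob2}
Let $\alpha$ be infinite. Is $\RCA_\alpha$ closed under completions? Is $\Str\RCA_\alpha$ elementary? Is $\RCA_\alpha$ barely canonical?
\end{problem}

The arguments of~\cite{BH,HV} refute representability with Ramsey's theorem, using a number of points that grows with the number of colors, so they do not give bare canonicity at a fixed level of the chains. The closest results about fixed levels concern completions.\footnote{$\RA_n$ and $\SRa\CA_n$ are not closed under completions for $n\geq6$, by Hirsch-Hodkinson~\cite[Ch.\,17]{HHbook}. The same holds for $\SNr_n\CA_{n+k}$ with finite $n\geq3$ and $k\geq3$, by Sayed~Ahmed~\cite{SA16}. The case $k=2$ is listed as open in~\cite{SA15}.} For the infinite-dimensional case see Hirsch-Hodkinson~\cite[Prob.\,3.8.3]{HH13} and Sayed~Ahmed~\cite{SA13,SA14}. Possible approaches to it are sketched in~\cite{SA13}, but we know of no earlier solution.

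We solve both problems. If $\V$ is a variety between $\RRA$ and $\RA_5$, or between $\RCA_\alpha$ and $\SNr_\alpha\CA_{\alpha+2}$ for a finite or infinite $\alpha\geq3$, then every axiomatization of $\V$ has infinitely many non-canonical sentences, and $\Str\V$ is not elementary (Theorems~\ref{mainRA} and~\ref{mainCA}). None of these cylindric varieties is closed under completions.

The method comes from Maddux~\cite{M}, whose construction is related to the ``blow up and blur'' of Andr\'eka-N\'emeti-Sayed~Ahmed~\cite{ANS}. Maddux splits the atoms of a finite algebra into infinitely many pieces and keeps only a thin set of the triangles they could form. The finite algebra survives in the complex algebra, but finitely many pieces generate only a part of an algebra that can be represented by 1-point extensions. We thin along the edges of a graph, and we make the finite algebra reappear in a canonical extension. The use of chromatic numbers is due to Hirsch-Hodkinson~\cite{HH02}, and the use of inverse limits and compactness to Hodkinson-Venema~\cite{HV}. The main new ingredient is a family of algebras in which five points suffice to detect that the graph has no triangles, however large its chromatic number may be.

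\section{\bf Observer algebras}
\begin{definition}
A \concept{graph} is a non-empty set with a symmetric relation $\sim$ under which every vertex has a neighbor. Loops are allowed. A graph is \concept{triangle-free} if there are no $u,v,w$, distinct or not, with $u\sim v\sim w\sim u$. A \concept{projection} $\pi:\Gamma\to\Delta$ is a surjection that maps the neighbors of each $u$ onto the neighbors of $\pi u$.
\end{definition}

Let $K_2$ be a single edge, and let $L$ be a single vertex with a loop. Every map into $K_2$ that preserves adjacency is a projection.

\begin{definition}\label{atoms}
Let $\Gamma$ be a graph. There are two \concept{ordinary sorts}, called \concept{points} and \concept{observers}. The set $S(\Gamma)$ consists of the following \concept{atoms}:
\begin{enumerate}
\item an identity atom for each of the two sorts,
\item $\ee_0$ and $\ee_1$, which go from points to points,
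\item $\kk_0$ and $\kk_1$, which go from observers to observers,
\item for each $u\in\Gamma$, atoms $\ff^u,\act^u,\pp^u$ from observers to points, and their three converses from points to observers.
\end{enumerate}
The atoms in (i)--(iii) are self-converse. Those in (iv) have \concept{index} $u$. The \concept{color} of an atom is what remains when its index is forgotten. The \concept{tag} of $\ff^u$ is a symbol $*\notin\Gamma$, and the tag of $\act^u$ and of $\pp^u$ is $u$. The atoms $\pp^u$ are \concept{passive}.
\end{definition}

\begin{definition}\label{networks}
Let $N$ be a set of points and observers. A \concept{labeling} of $N$ is a map $\ell:N\times N\to S(\Gamma)$ such that $\ell(x,y)$ goes from the sort of $x$ to the sort of $y$, $\ell(y,x)=\con{\ell(x,y)}$, and $\ell(x,y)$ is an identity atom iff $x=y$. Two points are \concept{joined} if their label is $\ee_1$. Two observers are \concept{kin} if they are equal or their label is $\kk_1$. The labeling is a \concept{network} if, for all observers $z,z'$ and points $x,y$,
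\begin{enumerate}
\item[(N$_1$)] kinship is transitive,
\item[(N$_2$)] if $z,z'$ are kin then $\ell(z,x)$ and $\ell(z',x)$ have the same tag,
\item[(N$_3$)] if $x,y$ are joined and neither $\ell(z,x)$ nor $\ell(z,y)$ is passive, then the indices of these two atoms are adjacent.
\end{enumerate}
A triple of atoms is \concept{consistent} if it is $\langle\ell(x,y),\ell(y,z),\ell(x,z)\rangle$ for some nodes $x,y,z$, not necessarily distinct, of some network. The \concept{observer algebra} $\bA(\Gamma)=\Cm S(\Gamma)$ is the Boolean algebra of all subsets of $S(\Gamma)$, with the set of identity atoms as identity element, elementwise converse, and
\[
X\rp Y=\{c:\langle a,b,c\rangle\text{ is consistent for some }a\in X,\ b\in Y\}.
\]
\end{definition}

The twelve colors are the atoms of $\bA(L)$. Thus $S(\Gamma)$ arises from $S(L)$ by splitting six atoms and thinning the consistent triples. Inspection of (N$_1$)--(N$_3$) shows how they are thinned.
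\begin{enumerate}
\item[(T)] The colors of a consistent triple are consistent in $S(L)$. In a consistent triple of colors, either no color takes an index or exactly two do. In the first case the triple is consistent in $S(\Gamma)$. In the second, the condition on the two indices $u,v$ for consistency is, depending on the colors, either vacuous, or $u=v$, or $u\sim v$.
\end{enumerate}

A projection $\pi:\Gamma\to\Delta$ acts on indices, and so gives a surjection $\pi:S(\Gamma)\to S(\Delta)$.

\begin{lemma}\label{embed}
A projection $\pi:\Gamma\to\Delta$ takes networks to networks. If $\langle a',b',\pi c\rangle$ is consistent in $S(\Delta)$, then there is a consistent $\langle a,b,c\rangle$ with $\pi a=a'$ and $\pi b=b'$. Hence $X\mapsto\pi^{-1}X$ embeds $\bA(\Delta)$ in $\bA(\Gamma)$.
\end{lemma}
\begin{proof}
The first claim holds because $\pi$ preserves equality and adjacency. For the second we use (T). If there are two indices to lift, we lift one of them first, taking the index of $c$ if it has one. The other can then be lifted to an arbitrary, equal, or adjacent vertex, as required, because $\pi$ is a projection. The two claims show that $\pi^{-1}$ preserves relative products. It clearly preserves the other operations, and it is one-to-one because $\pi$ is onto.
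\end{proof}

The two basic facts about observer algebras are proved in the appendices. If $\Delta$ has a loop then $\bA(\Delta)\in\RRA$ (Theorem~\ref{rep}). If $H$ is finite and triangle-free then $\bA(H)\notin\RA_5$ (Theorem~\ref{nonrep}).

\section{\bf Infinite algebras from graphs}
\begin{definition}
A \concept{field} on $\Gamma$ is a Boolean algebra $P$ of subsets of $\Gamma$ that contains, with each $X$, the set $\Diamond X$ of vertices having a neighbor in $X$. A set $X$ is \concept{independent} if $X\cap\Diamond X=\emptyset$. Let $\chi(\Gamma,P)$ be the least size of a finite partition of $\Gamma$ into independent members of $P$, or $\infty$ if there is none. We write $\chi(\Gamma)$ when $P$ contains all subsets.

For $Q\subseteq P$, write $u\approx_Q v$ if the vertices $u,v$ belong to the same members of $Q$. Write $a\approx_Q b$ if the atoms $a,b$ have the same color and their indices, if any, are so related. Let $\bB(\Gamma,P)$ consist of the subsets of $S(\Gamma)$ that are unions of $\approx_Q$-classes for some finite $Q\subseteq P$.
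\end{definition}

If $P$ contains all subsets then $\bB(\Gamma,P)=\bA(\Gamma)$, since there are only finitely many colors.

\begin{lemma}\label{adjust}
Let $Q$ be a finite Boolean subalgebra of the field $P$, and let $Q'=Q\cup\{\Diamond X:X\in Q\}$. If $\langle a,b,c\rangle$ is consistent and $c'\approx_{Q'}c$, then there is a consistent $\langle a',b',c'\rangle$ with $a'\approx_Q a$ and $b'\approx_Q b$. Hence $\bB(\Gamma,P)$ is a subalgebra of $\bA(\Gamma)$.
\end{lemma}
\begin{proof}
If $c$ has no index then $c'=c$. Otherwise let $u,u'$ be the indices of $c,c'$, and let $v$ be the other index in the triple. In the three cases of (T) we respectively keep $v$, replace it by $u'$, or replace it by a neighbor of $u'$ in the $\approx_Q$-class $X$ of $v$. Such a neighbor exists because $u\in\Diamond X\in Q'$. It follows that the relative product of two unions of $\approx_Q$-classes is a union of $\approx_{Q'}$-classes. Closure under the other operations is clear.
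\end{proof}

For an example, let $\Gamma$ be the disjoint union of $\omega$ copies of a finite graph $H$, and let $P$ consist of the finite and cofinite sets. The projection onto $H$ embeds $\bA(H)$ in $\bA(\Gamma)$. Another projection keeps the first $n$ copies and sends all the others to a new vertex with a loop. So $\bB(\Gamma,P)$ is the union of a chain of finite representable algebras. This is the situation of~\cite[Ths.\,1, 2]{M}. The next lemma finds a loop for more general graphs.

We regard an ultraproduct of subsets as a subset of the ultraproduct. In this way an ultraproduct of complex algebras $\Cm T_k$ is a subalgebra of the complex algebra of the ultraproduct of the $T_k$. Also, $\prod S(\Gamma_k)/U=S(\prod\Gamma_k/U)$.

\begin{lemma}\label{blur}
Assume $\chi(\Gamma_k,P_k)>k$ for all $k\in\omega$, and $U$ is a non-principal ultrafilter on $\omega$. Let $\Gamma=\prod\Gamma_k/U$, and let $P$ be the field of sets $\prod X_k/U$ with $X_k\in P_k$. For every finite $Q\subseteq P$ there is a projection $\pi$ of $\Gamma$ onto a graph with a loop, such that $\pi u=\pi v$ implies $u\approx_Q v$.
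\end{lemma}
\begin{proof}
Let $R\subseteq P$ be the countable field generated by $Q$. Let $\pi$ be the quotient map of $\approx_R$, where two classes are adjacent if they have adjacent members. The ultraproduct $\Gamma$, with predicates for the members of $R$, is $\omega_1$-saturated.

Suppose $u\approx_R u'\sim v'$. If $v'\in X\in R$ then $u'\in\Diamond X\in R$, so $u$ has a neighbor in $X$. By saturation $u$ has a neighbor $v$ in all such $X$, and then $v\approx_R v'$. Thus $\pi$ is a projection.

By \L o\'s's theorem, every finite partition of $\Gamma$ into members of $R$ has a part that is not independent. By saturation there are $u\sim v$ with $u\approx_R v$. Their class has a loop.
\end{proof}

\begin{theorem}\label{manyRA}
For every equation $\epsilon$ true in $\RRA$ there is $m\in\omega$ such that $\epsilon$ holds in $\bB(\Gamma,P)$ whenever $\chi(\Gamma,P)>m$. In particular, $\bB(\Gamma,P)\in\RRA$ if $\chi(\Gamma,P)=\infty$.
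\end{theorem}
\begin{proof}
Otherwise $\epsilon$ fails in algebras $\bB(\Gamma_k,P_k)$ with $\chi(\Gamma_k,P_k)>k$. Form $\Gamma$ and $P$ as in Lemma~\ref{blur}. Since there are finitely many colors, the ultraproduct of these algebras is contained in $\bB(\Gamma,P)$. So $\epsilon$ fails at some unions of $\approx_Q$-classes, for a finite $Q\subseteq P$. By Lemmas~\ref{blur} and~\ref{embed}, these elements lie in a subalgebra of $\bA(\Gamma)$ isomorphic to $\bA(\Delta)$, where $\Delta$ has a loop. This contradicts Theorem~\ref{rep}. The last statement follows because $\RRA$ is a variety.
\end{proof}

\section{\bf Embedding observer algebras}
We use three published results. If $T^*$ is an ultrapower of $T$ and $X\subseteq T$, let $X^*\subseteq T^*$ be the ultrapower of $X$. Given a family $B$ of subsets of $T$, two elements of $T^*$ have the same \concept{$B$-type} if they belong to the same sets $X^*$, $X\in B$.
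\begin{enumerate}
\item[(E)] (Erd\H os~\cite{E}) For all $k,m\in\omega$ there is a finite loopless graph with chromatic number greater than $m$ and no cycles of length at most $k$.
\item[(HV)] (Hodkinson-Venema~\cite{HV}) For every $m\in\omega$ there are finite loopless graphs $G_s$ and projections $G_{s+1}\to G_s$, $s\in\omega$, such that $\chi(G_s)>m$ and $G_s$ has no odd cycles of length at most $s$.
\item[(G)] (Fine, van Benthem, Goldblatt; see~\cite[\S3.6]{G}) If $\bB\subseteq\Cm T$, then $T$ has an ultrapower $T^*$ for which $t\mapsto\{X\in B:t\in X^*\}$ is a bounded morphism onto the ultrafilter structure of $\bB$. Thus the unions of $B$-types form a subalgebra of $\Cm T^*$ isomorphic to $\bB^+$.
\end{enumerate}
Isolated vertices can be deleted in (E) and (HV), so these statements hold for graphs in our sense.

\begin{lemma}\label{limit}
Let $H_0$ be a finite graph, let $H$ be the disjoint union of $H_0$ and $K_2$, and let $m\in\omega$. There is a graph $\Gamma\supseteq H_0$ with a field $P$ such that $\chi(\Gamma,P)>m$, and every ultrapower $\Gamma^*$ has a projection onto $H$ that is constant on $P$-types.
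\end{lemma}
\begin{proof}
Let $\Lambda$ be the inverse limit of the graphs in (HV), two threads being adjacent if they are adjacent in every coordinate. Vertices and neighbors can be lifted one step at a time, so the coordinate maps $r_s:\Lambda\to G_s$ are projections. Hence the sets $r_s^{-1}X$, for $s\in\omega$ and $X\subseteq G_s$, form a field $P_0$. A finite partition into independent members of $P_0$ comes from a partition of some $G_s$ into independent sets, so $\chi(\Lambda,P_0)>m$.

A closed walk of odd length $s$ in $\Lambda$ would give an odd cycle of length at most $s$ in $G_s$. So there is a map $g:\Lambda\to K_2$ that preserves adjacency. Since $G_s$ is finite, $r_s$ extends to $r_s^*:\Lambda^*\to G_s$. For $u\in\Lambda^*$, the thread $r(u)=\langle r_s^*u:s\in\omega\rangle$ depends only on the $P_0$-type of $u$, and $r:\Lambda^*\to\Lambda$ preserves adjacency.

Let $\Gamma$ be the disjoint union of $H_0$ and $\Lambda$, and let $P=\{X\subseteq\Gamma:X\cap\Lambda\in P_0\}$. Then $\Gamma^*$ is the disjoint union of $H_0$ and $\Lambda^*$. The required projection is the identity on $H_0$ and $g\circ r$ on $\Lambda^*$.
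\end{proof}

\begin{theorem}\label{mainRA}
Assume $\V$ is a variety and $\RRA\subseteq\V\subseteq\RA_5$.
\begin{enumerate}
\item Every first-order axiomatization of $\V$ contains infinitely many non-canonical sentences.
\item $\Str\V$ is not closed under ultraproducts, so it is not elementary.
\end{enumerate}
\end{theorem}
\begin{proof}
By compactness, any finitely many sentences true in $\RRA$ follow from finitely many equations true in $\RRA$. We use this twice.

For (i), suppose $\Sigma_0\cup\Sigma_1$ axiomatizes $\V$, where $\Sigma_0$ is finite and the sentences in $\Sigma_1$ are canonical. Choose a finite set $\Phi$ of equations true in $\RRA$ that implies $\Sigma_0$. By Theorem~\ref{manyRA} there is $m_0$ such that
\begin{equation}\label{first}
\bA(\Delta)\models\Phi\quad\text{whenever}\quad\chi(\Delta)>m_0.
\end{equation}
By (E) there is a finite triangle-free graph $H_0$ with $\chi(H_0)>m_0$. Let $H$ be the disjoint union of $H_0$ and $K_2$. Since $\bA(H)$ is finite, there is a sentence $\psi$ saying that no subalgebra is isomorphic to $\bA(H)$. By Theorem~\ref{nonrep}, $\psi$ holds in $\V$. Hence $\psi$ follows from $\Sigma_0\cup\Sigma_2$ for some finite $\Sigma_2\subseteq\Sigma_1$. By Theorem~\ref{manyRA} again, there is $m$ such that $\bB(\Gamma,P)$ is a relation algebra satisfying $\Sigma_2$ whenever $\chi(\Gamma,P)>m$.

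Take $\Gamma$ and $P$ from Lemma~\ref{limit} for this $H_0$ and $m$, and let $\bB=\bB(\Gamma,P)$. Then $\bB^+\models\Sigma_2$, because $\Sigma_2$ is canonical. By (G) we may identify $\bB^+$ with the algebra of unions of $B$-types in $\bA(\Gamma^*)$, for some ultrapower $\Gamma^*$. Since $\Gamma^*\supseteq H_0$, \eqref{first} gives $\bA(\Gamma^*)\models\Phi$. Equations pass to subalgebras, so $\bB^+$ satisfies $\Phi$, hence $\Sigma_0$, hence $\psi$.

Let $\pi:\Gamma^*\to H$ be the projection given by Lemma~\ref{limit}. Atoms of the same $B$-type have the same color, and their indices have the same $P$-type, so they have the same image under $\pi$. Therefore $\pi^{-1}$ embeds $\bA(H)$ in $\bB^+$, contrary to $\psi$.

For (ii), use (E) to choose a disjoint union $\Gamma_k$ of finite loopless graphs with unbounded chromatic numbers and no cycles of length at most $k$. Then $\chi(\Gamma_k)=\infty$, so $S(\Gamma_k)\in\Str\V$ by Theorem~\ref{manyRA}. A non-principal ultraproduct $\Gamma$ of the $\Gamma_k$ has no loops or cycles, so it has a projection onto $K_2$. Then $\bA(K_2)$ embeds in $\bA(\Gamma)$, and $S(\Gamma)\notin\Str\V$ by Theorem~\ref{nonrep}.
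\end{proof}

\begin{cor}
For $5\leq n<\omega$, the varieties $\RA_n$ and $\SRa\CA_n$ are barely canonical, and neither $\Str\RA_n$ nor $\Str\SRa\CA_n$ is elementary.
\end{cor}

The bound is exact, since $\RA_4=\SRa\CA_4=\RA$ is canonical and finitely based, and $\Str\RA$ is elementary.

\section{\bf Cylindric algebras}
Hodkinson~\cite{H12} passes from a relation algebra to a cylindric algebra of finite dimension $n$ by attaching a separate network to each set of $n-3$ elements. We use a sorted version of this device, which also makes sense in infinite dimensions. In the definitions $\alpha$ may be any set containing $3=\{0,1,2\}$, because we shall take ultraproducts of sets of dimensions.

\begin{definition}\label{diagrams}
Besides the two ordinary sorts, there is a \concept{parameter sort} $i$ for each $i\in\alpha\setminus3$. A \concept{key} in a sorted set $N$ is a subset consisting of exactly one element of each parameter sort. A \concept{diagram} over $\Gamma$ is a sorted set $N$ together with, for each key $K\subseteq N$, a labeling $\ell_K$ of the ordinary elements of $N$. It is \concept{consistent} if every $\ell_K$ is a network. A subset of a diagram is again a diagram.

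A \concept{tuple} is a map $x:\alpha\to N$ such that $x_i$ has sort $i$ for all but finitely many $i$. Its \concept{pattern} $[x]$ is the isomorphism class of the diagram on the range of $x$, enumerated by $x$. Its \concept{$i$-face} is defined in the same way from the restriction of $x$ to $\alpha\setminus\{i\}$. The structure $T_\alpha(\Gamma)$ consists of the consistent patterns, with
\[
t\equiv_i t'\iff t,t'\text{ have the same $i$-face},\qquad D_{ij}=\{[x]:x_i=x_j\}.
\]
In $\Cm T_\alpha(\Gamma)$ the diagonals are the $D_{ij}$, and $\cyl iX$ is the union of the $\equiv_i$-classes that meet $X$.
\end{definition}

The \concept{shape} of a pattern or face records only sorts and equalities. A \concept{slot} is a key together with a set of two ordinary elements. A pattern or face is determined by its shape and the labels of its slots. We write $x(i/w)$ for $x$ with its value at $i$ changed to $w$.

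Suppose the range of a tuple $x$ contains a key, and choose one coordinate for each element of that key. Then
\begin{equation}\label{three}
\text{exactly three coordinates are left over.}
\end{equation}
To see this, take a finite $J\supseteq3$ such that $x_i$ has sort $i$ for $i\notin J$, and every parameter sort that occurs at a coordinate in $J$ belongs to $J$. The key uses every coordinate outside $J$, and $|J|-3$ coordinates inside $J$.

By~\eqref{three}, a pattern has at most three slots and a face has at most one. Call a pattern \concept{triangular} if it has a key and three distinct ordinary elements. It then has only one key, and it is consistent just when its one triple of labels is consistent. Every other pattern is consistent, whatever its labels.

For a field $P$ on $\Gamma$ and $Q\subseteq P$, write $t\approx_Q t'$ if $t,t'$ have the same shape and corresponding labels are related by $\approx_Q$. Let $\bB_\alpha(\Gamma,P)$ consist of the subsets of $T_\alpha(\Gamma)$ that are unions of $\approx_Q$-classes for some finite $Q\subseteq P$.

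\begin{lemma}\label{subalg}
$\bB_\alpha(\Gamma,P)$ is a subalgebra of $\Cm T_\alpha(\Gamma)$.
\end{lemma}
\begin{proof}
Let $Q,Q'$ be as in Lemma~\ref{adjust}, and suppose $t'\approx_{Q'}t\equiv_i s$. If the $i$-face of $s$ has a slot, replace its label by the corresponding label of $t'$. If, in addition, $s$ is triangular, adjust its other two labels by Lemma~\ref{adjust}. The result is a consistent $s'$ with $t'\equiv_i s'\approx_Q s$. So $\cyl i$ takes unions of $\approx_Q$-classes to unions of $\approx_{Q'}$-classes. Closure under the other operations is clear.
\end{proof}

Call a permutation \concept{finitary} if it moves only finitely many elements. We may rename the parameter sorts by a finitary permutation, and this is an automorphism of $T_\alpha(\Gamma)$. We may also apply a finitary permutation to the coordinates, and this permutes the relations $\equiv_i$ and $D_{ij}$ accordingly. Both kinds of \concept{symmetry} map $\bB_\alpha(\Gamma,P)$ onto itself. Hence a sentence true in $\bB_\alpha(\Gamma,P)$, or in its canonical extension, remains true there when its dimensions are permuted.

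For finite $J$ with $3\subseteq J\subseteq\alpha$, let $T^J_\alpha(\Gamma)$ be the set of consistent patterns $[x]$ in which $x_i$ has sort $i$ for all $i\notin J$. It is closed under $\equiv_i$ for $i\in J$, and we give it only the relations $\equiv_i$ and $D_{ij}$ with $i,j\in J$. One of its shapes is specified by the sorts of the $x_j$ for $j\in J$, the equalities among these $x_j$, and whether $x_j=x_i$ when $x_j$ has a parameter sort $i\notin J$. A slot is then specified by two coordinates in $J$ and the set of $j\in J$ for which $x_j$ is in its key. These are boundedly many data, so
\begin{equation}\label{ultra}
\textstyle\prod T^J_{\alpha_k}(\Gamma_k)/U\cong T^J_\beta(\Gamma),\quad\text{where }\beta=\prod\alpha_k/U,\ \ \Gamma=\prod\Gamma_k/U,
\end{equation}
and $J$ is identified with its diagonal image in $\beta$.

We first transfer the non-representation result. As usual, $\sub ijx=\cyl i(\mathsf d_{ij}\cdot x)$ for $i\neq j$.

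\begin{definition}
A \concept{copy} of $\bA(\Gamma)$ in an algebra $\bD$ of cylindric type is a one-to-one map $\varphi:\bA(\Gamma)\to\bD$ that preserves $0$, $+$, $\cdot$ and satisfies
\[
\cyl2\varphi X=\varphi X,\quad
\varphi(\con X)=\sub20\sub01\sub12\varphi X,\quad
\varphi(X\rp Y)=\cyl2(\sub12\varphi X\cdot\sub02\varphi Y).
\]
For $X\subseteq S(\Gamma)$ and distinct $i,j<3$, let $X_{ij}$ be the set of $[x]\in T^3_\alpha(\Gamma)$ such that $x_i,x_j$ are ordinary and $\ell_K(x_i,x_j)\in X$, where $K=\{x_l:l\in\alpha\setminus3\}$.
\end{definition}

\begin{lemma}\label{copy}\mbox{}
\begin{enumerate}
\item $X\mapsto X_{01}$ is a copy of $\bA(\Gamma)$ in $\Cm T^3_\alpha(\Gamma)$ and in $\Cm T_\alpha(\Gamma)$. Through~\eqref{ultra}, it also gives a copy of $\bA(\prod\Gamma_k/U)$ in $\Cm(\prod T_\alpha(\Gamma_k)/U)$.
\item If $H$ is finite and triangle-free and $\alpha\geq3$ is an ordinal, then no algebra in $\SNr_\alpha\CA_{\alpha+2}$ has a copy of $\bA(H)$.
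\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the map is one-to-one and preserves $0$, $+$, $\cdot$, and $\cyl2X_{01}=X_{01}$. The only pattern in $D_{ij}$ with the same $i$-face as $x$ is $[x(i/x_j)]$. Hence
\[
\sub12X_{01}=X_{02},\quad\sub01X_{02}=X_{12},\quad\sub20X_{12}=X_{10}=(\con X)_{01},\quad\sub02Y_{01}=Y_{21}.
\]
The members of $T^3_\alpha(\Gamma)$ with $x_0,x_1,x_2$ ordinary correspond exactly to the consistent triples, and their $2$-faces are determined by $\ell_K(x_0,x_1)$. Hence $\cyl2(X_{02}\cap Y_{21})=(X\rp Y)_{01}$. Since $T^3_\alpha(\Gamma)$ is closed under $\equiv_0,\equiv_1,\equiv_2$, these computations have the same results in $\Cm T_\alpha(\Gamma)$. The same remark applies to $\prod T^3_\alpha(\Gamma_k)/U$ inside $\prod T_\alpha(\Gamma_k)/U$.

For (ii), suppose $\varphi$ is a copy of $\bA(H)$ in the neat $\alpha$-reduct of $\bC\in\CA_{\alpha+2}$. Let $\bC'\in\CA_5$ be the reduct of $\bC$ to the dimensions $0,1,2,\alpha,\alpha+1$. The values of $\varphi$ are fixed by $\cyl2,\cyl\alpha,\cyl{\alpha+1}$. So $\varphi$ maps into the relation algebraic reduct of $\bC'$, and by~\cite[Def.\,5.3.7]{HMT} it preserves converse and relative product. That reduct is in $\SRa\CA_5\subseteq\RA_5$, contrary to Theorem~\ref{nonrep}.
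\end{proof}

Next we transfer Theorem~\ref{manyRA}. Let $i\in J$, and suppose the $i$-face of a member of $T^J_\alpha(\Gamma)$ has a slot. Then the coordinates in $J\setminus\{i\}$ are occupied by two distinct ordinary elements and one element of each sort in $J\setminus3$. So there is a finite list of possible shapes, which does not depend on $\alpha$ or $\Gamma$. Choose $i$, a shape from this list, and a color for its slot that takes an index. Each $u\in\Gamma$ then determines an $i$-face. For $X\subseteq T^J_\alpha(\Gamma)$, the set of $u$ for which this is the $i$-face of a member of $X$ is called a \concept{trace} of $X$. Thus $X$ has finitely many traces.

\begin{lemma}\label{core}
Let $J\supseteq3$ be finite, and let $\epsilon$ be an equation true in the full cylindric set algebra on $W^J$ for every $W$. There is $m\in\omega$ such that $\epsilon$ holds in $\bD$ whenever $\alpha\supseteq J$, $\chi(\Gamma,P)>m$, and $\bD$ is a subalgebra of $\Cm T^J_\alpha(\Gamma)$ whose elements have all their traces in $P$.
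\end{lemma}
\begin{proof}
Otherwise choose a counterexample $\alpha_k,\Gamma_k,P_k,\bD_k$ with $\chi(\Gamma_k,P_k)>k$ for each $k$, and form $\Gamma$ and $P$ as in Lemma~\ref{blur}. By~\eqref{ultra} and \L o\'s's theorem, $\epsilon$ fails in $\Cm T^J_\beta(\Gamma)$ under an assignment for which the values of all subterms have their traces in $P$. Let $Q$ be the finite set of these traces, and take $\pi:\Gamma\to\Delta$ from Lemma~\ref{blur}. Let $t_0$ belong to the value of just one side of $\epsilon$. Apply Theorem~\ref{repCA} to $\pi$ and $t_0$. It gives a diagram $W$ and, for each $y\in W^J$, a tuple $\hat y$ extending $y$.

Define $\tau:W^J\to T^J_\beta(\Gamma)$ as follows. If $[\hat y]$ is consistent, let $\tau y=[\hat y]$. If not, then $[\hat y]$ is triangular, and the image of its triple under $\pi$ is consistent by Theorem~\ref{repCA}(i). By Lemma~\ref{embed} there is a consistent pattern of the same shape whose labels have the same images under $\pi$. Let $\tau y$ be such a pattern.

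Let $X$ be the value of a subterm of $\epsilon$, and let $i\in J$. The $i$-faces of $\tau y$ and $\hat y$ differ at most in one index. The two values of that index have the same image under $\pi$, so they lie in the same traces of $X$. Therefore
\begin{equation}\label{face}
\tau y\in\cyl iX\iff\hat y\text{ has the same $i$-face as some member of }X.
\end{equation}
The right side does not depend on $y_i$. So if $\tau(y(i/w))\in X$ for some $w$, then $\tau y\in\cyl iX$. Conversely, if $\tau y\in\cyl iX$, then by~\eqref{face} and Theorem~\ref{repCA}(iii) there is $w$ with $\tau(y(i/w))\in X$. Thus $\tau^{-1}\cyl iX$ is the $i$-th cylindrification of $\tau^{-1}X$.

The map $\tau^{-1}$ also preserves diagonals and Boolean operations. By induction, it takes the value of each subterm of $\epsilon$ to its value in the set algebra on $W^J$, under the corresponding assignment. Since $t_0$ is in the range of $\tau$ by Theorem~\ref{repCA}(ii), $\epsilon$ fails in that set algebra, a contradiction.
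\end{proof}

For $I\subseteq\alpha$, an \concept{$I$-component} is a class of the equivalence relation generated by the $\equiv_i$, $i\in I$. We regard it as a structure with the relations $\equiv_i$, $D_{ij}$ for $i,j\in I$. Call such a structure $Z$ \concept{cubic} if there are a set $W$ and a surjection $\sigma:W^I\to Z$ such that $\sigma y\in D_{ij}$ iff $y_i=y_j$, and $\sigma$ maps $\{y(i/w):w\in W\}$ onto the $\equiv_i$-class of $\sigma y$. In that case $\sigma^{-1}$ embeds $\Cm Z$ in a set algebra. For finite $I$, an ultraproduct of cubic structures is cubic.

\begin{lemma}\label{local}
For every finite $I$ with $3\subseteq I\subseteq\alpha$ there is a finite $J$ with $I\subseteq J\subseteq\alpha$ such that, for every $\Gamma$, each $I$-component of $T_\alpha(\Gamma)$ is either cubic or is carried into $T^J_\alpha(\Gamma)$ by symmetries that fix the coordinates in $I$.
\end{lemma}
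\begin{proof}
If $\alpha$ is finite let $J=\alpha$. Otherwise obtain $J$ by adding three elements to $I$. Let $Z$ be an $I$-component.

Suppose some $[x]\in Z$ has a key. By permuting coordinates outside $I$, we move the three coordinates left over in~\eqref{three} into $J$. The $x_i$ with $i\notin J$ now have distinct parameter sorts, and $x_i$ has sort $i$ with finitely many exceptions. A finitary renaming of sorts removes the exceptions. This carries $[x]$, and therefore $Z$, into $T^J_\alpha(\Gamma)$.

Suppose no pattern in $Z$ has a key, so that the members of $Z$ are just shapes. Any shape obtained by changing a member of $Z$ at one coordinate $i\in I$ can be labeled consistently, using only $\ee_0$, $\kk_0$, and passive atoms and their converses between distinct elements. Its $i$-face has no labels, so the resulting pattern is again in $Z$. Now fix $[x]\in Z$ and a sorted set $W$ that contains the range of $x$ and has infinitely many elements of each sort. For $y\in W^I$, let $\sigma y$ be the shape of the tuple that agrees with $y$ on $I$ and with $x$ elsewhere. A tuple has only finitely many entries of any one sort, so every change of shape at a coordinate in $I$ can be made within $W$. Hence $\sigma$ shows that $Z$ is cubic.
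\end{proof}

\begin{theorem}\label{manyCA}
Let $\alpha\geq3$ be an ordinal. For every equation $\epsilon$ true in $\RCA_\alpha$ there is $m\in\omega$ such that
\begin{enumerate}
\item $\epsilon$ holds in $\bB_\alpha(\Gamma,P)$ whenever $\chi(\Gamma,P)>m$,
\item $\epsilon$ holds in $\Cm T^*$ whenever $\chi(\Gamma)>m$ and $T^*$ is $T_\alpha(\Gamma)$ or one of its ultrapowers.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $I$ consist of $0,1,2$ and the dimensions occurring in $\epsilon$, and take $J$ from Lemma~\ref{local}. The full set algebras on $W^I$ and $W^J$ embed in reducts of the one on $W^\alpha$, so they satisfy $\epsilon$. Take $m$ from Lemma~\ref{core}. If a set $Z$ is closed under $\equiv_i$ for $i\in I$, then restriction to $Z$ preserves the operations occurring in $\epsilon$. So it suffices to verify $\epsilon$ in the restrictions to a family of such sets that covers the structure.

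For (i) we use the $I$-components. The cubic ones satisfy $\epsilon$. Since symmetries preserve $\bB_\alpha(\Gamma,P)$, we may assume that any other component $Z$ lies in $T^J_\alpha(\Gamma)$. Let $\bD$ be the restriction of $\bB_\alpha(\Gamma,P)$ to $T^J_\alpha(\Gamma)$. By the proof of Lemma~\ref{subalg}, each trace of an element of $\bD$ is a union of $\approx_{Q'}$-classes for a finite $Q'\subseteq P$, so it is in $P$. By Lemma~\ref{core}, $\epsilon$ holds in $\bD$, and hence in the restriction of $\bD$ to $Z$.

For (ii), we may treat $T_\alpha(\Gamma)$ as a principal ultrapower of itself. The structure $T^*$ is covered by ultraproducts $Z=\prod Z_k/U$ of $I$-components, and these are closed under $\equiv_i$ for $i\in I$. If $U$-almost all $Z_k$ are cubic, so is $Z$. Otherwise, by Lemma~\ref{local} and~\eqref{ultra}, $Z$ is isomorphic to a subset of some $T^J_\beta(\Gamma^*)$ that is closed under $\equiv_i$ for $i\in I$. We have $\chi(\Gamma^*)\geq\chi(\Gamma)>m$. By Lemma~\ref{core}, applied to the field of all subsets of $\Gamma^*$, $\epsilon$ holds in $\Cm T^J_\beta(\Gamma^*)$. In both cases it holds in $\Cm Z$.
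\end{proof}

\begin{theorem}\label{mainCA}
Assume $\alpha\geq3$ is a finite or infinite ordinal, $\V$ is a variety, and $\RCA_\alpha\subseteq\V\subseteq\SNr_\alpha\CA_{\alpha+2}$.
\begin{enumerate}
\item Every first-order axiomatization of $\V$ contains infinitely many non-canonical sentences, no two of which differ only by a permutation of dimensions.
\item $\Str\V$ is not closed under ultraproducts, so it is not elementary.
\item There is an atomic algebra in $\RCA_\alpha$ whose completion is not in $\V$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i) we follow the proof of Theorem~\ref{mainRA}, using the fact that $\RCA_\alpha$ is a variety. Suppose $\Sigma$ axiomatizes $\V$, and every non-canonical member of $\Sigma$ comes from a finite set $\Sigma_0\subseteq\Sigma$ by permuting dimensions. Choose a finite set $\Phi$ of equations true in $\RCA_\alpha$ that implies $\Sigma_0$, and let $m_0$ serve for all of them in Theorem~\ref{manyCA}. Let $H_0$ be finite and triangle-free with $\chi(H_0)>m_0$, and let $H$ be the disjoint union of $H_0$ and $K_2$. Let $\psi$ be a sentence saying that there is no copy of $\bA(H)$. By Lemma~\ref{copy}(ii), $\psi$ follows from $\Sigma$. So it follows from the non-canonical members of $\Sigma$ together with a finite set $\Sigma_2$ of canonical ones.

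By compactness and Theorem~\ref{manyCA}(i), there is $m$ such that, whenever $\chi(\Gamma,P)>m$, the algebra $\bB_\alpha(\Gamma,P)$ satisfies $\Sigma_2$ and the finitely many axioms of $\CA_3$. Take $\Gamma$ and $P$ from Lemma~\ref{limit} for this $H_0$ and $m$, and let $\bB=\bB_\alpha(\Gamma,P)$. Each axiom of $\CA_\alpha$ mentions at most three dimensions, so $\bB\in\CA_\alpha$ by symmetry. Hence $\bB^+\models\Sigma_2$.

By (G), identify $\bB^+$ with the algebra of unions of $B$-types in an ultrapower $T^*$ of $T_\alpha(\Gamma)$. Since $\chi(\Gamma)\geq\chi(H_0)>m_0$, Theorem~\ref{manyCA}(ii) gives $\bB^+\models\Phi$. So $\bB^+$ satisfies $\Sigma_0$ and, by symmetry, every non-canonical member of $\Sigma$. Therefore $\bB^+\models\psi$.

Let $\Gamma^*$ be the corresponding ultrapower of $\Gamma$, and let $\pi:\Gamma^*\to H$ be the projection of Lemma~\ref{limit}. By Lemmas~\ref{embed} and~\ref{copy}(i), $X\mapsto(\pi^{-1}X)_{01}$ is a copy of $\bA(H)$ in $\Cm T^*$. Now $Y_{01}\in B$ for every $Y$ in $\bB(\Gamma,P)$. So the $B$-type of an element of $T^*$ determines whether it lies in $S(\Gamma^*)_{01}$. If it does, the type also determines the color of its label $\ell_K(x_0,x_1)$ and the $P$-type of the index of that label. Hence each $(\pi^{-1}X)_{01}$ is a union of $B$-types. The copy therefore lies in $\bB^+$, contrary to $\psi$.

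For (ii), take the graphs $\Gamma_k$ from the proof of Theorem~\ref{mainRA}(ii). By Theorem~\ref{manyCA}(ii), $T_\alpha(\Gamma_k)\in\Str\V$. A non-principal ultraproduct of the $\Gamma_k$ projects onto $K_2$. By Lemmas~\ref{embed} and~\ref{copy}, the complex algebra of the corresponding ultraproduct of the $T_\alpha(\Gamma_k)$ has a copy of $\bA(K_2)$ and is not in $\V$.

For (iii), let $\Gamma$ be the disjoint union of $\omega$ copies of $K_2$, and let $P$ be the field of finite and cofinite sets. No cofinite set is independent, so $\chi(\Gamma,P)=\infty$. By Theorem~\ref{manyCA}(i), $\bB_\alpha(\Gamma,P)\in\RCA_\alpha$. A pattern involves at most three indices, so $\bB_\alpha(\Gamma,P)$ contains every singleton. It is therefore atomic, and its completion is $\Cm T_\alpha(\Gamma)$. Since $\Gamma$ projects onto $K_2$, Lemmas~\ref{embed} and~\ref{copy} show that this completion is not in $\V$.
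\end{proof}

\begin{cor}
For every ordinal $\alpha\geq3$ and every $k\geq2$, the varieties $\RCA_\alpha$ and $\SNr_\alpha\CA_{\alpha+k}$ are barely canonical and not closed under completions, and neither $\Str\RCA_\alpha$ nor $\Str\SNr_\alpha\CA_{\alpha+k}$ is elementary.
\end{cor}

\appendix

\section{\bf Two representation results}
Throughout this appendix $\Delta$ is a graph with a vertex $\rho$ such that $\rho\sim\rho$. In a network over $\Delta$, the \concept{support} of an observer $z$ is the set of points $x$ for which the tag of $\ell(z,x)$ is not $\rho$. The network is \concept{good} if every support is a forest under the relation of being joined. Every network with at most three nodes is good, and so is the union of a chain of good networks.

\begin{theorem}\label{rep}\mbox{}
\begin{enumerate}
\item Assume $N$ is a good network over $\Delta$, $F\subseteq N$, $|F|\leq2$, and $w\notin N$. Given a network on $F\cup\{w\}$ that agrees with $N$ on $F$, there is a good network on $N\cup\{w\}$ extending both.
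\item $\bA(\Delta)\in\RRA$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i) we must label the pairs formed by $w$ and a node outside $F$.

{\bf Case 1.} $w$ is a point. Let $\ell(x,w)=\ee_0$ for every point $x\notin F$. For an observer $z\notin F$ with no kin in $F$, let $\ell(z,w)=\pp^\rho$. Suppose $z\notin F$ is kin to $z_0\in F$. By (N$_2$) for $F\cup\{w\}$, the tag of $\ell(z_0,w)$ does not depend on the choice of $z_0$. If this tag is a vertex $u$, let $\ell(z,w)=\pp^u$. If it is $*$, let $\ell(z,w)=\ff^v$, with $v$ chosen as follows. The set $F$ contains at most one point. If it contains a point $x$, take $v$ adjacent to the index of $\ell(z,x)$. Otherwise take any $v$.

Condition (N$_1$) is unaffected, and (N$_2$) holds by the choice of tags. For (N$_3$), suppose $x$ is joined to $w$, so that $x\in F$. If $z\in F$, the triangle $z,x,w$ lies in the given network. If $z\notin F$, then either $\ell(z,w)$ is passive or its index was chosen adjacent to that of $\ell(z,x)$.

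If $F$ contains no observer, then $w$ enters no support. If $F$ contains an observer, then $w$ is joined to at most one point. In both cases the supports remain forests.

{\bf Case 2.} $w$ is an observer with no kin in $F$. Let $\ell(w,z)=\kk_0$ for observers $z\notin F$, and $\ell(w,x)=\pp^\rho$ for points $x\notin F$. Then $w$ is kin only to itself, so (N$_1$) and (N$_2$) hold. Condition (N$_3$) holds because $\ell(w,x)$ is passive outside $F$. The support of $w$ has at most two points, and the other supports are unchanged.

{\bf Case 3.} $w$ is an observer that is kin to some $z_0\in F$. For each observer $z\in N$, let $\ell(w,z)=\kk_1$ if $z$ is kin to $z_0$, and $\ell(w,z)=\kk_0$ otherwise. This agrees with the given labels by (N$_1$) for $F\cup\{w\}$, and it preserves (N$_1$).

Let $Y$ be the set of points $y$ for which $\ell(z_0,y)$ has tag $*$. The set $F$ contains at most one point. If there is one, call it $x_0$, let $u$ be the index of the given label $\ell(w,x_0)$, and let $Y'=Y\cup\{x_0\}$. Otherwise let $Y'=Y$. We claim there is a map $h:Y'\to\Delta$ that takes joined points to adjacent vertices, with $h(x_0)=u$ if $x_0$ exists.

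If $x_0$ exists and is in the support of $z_0$, then $Y'$ is contained in that support and is a forest. So we can map it alternately to $u$ and to a neighbor of $u$. If $x_0$ exists and is not in the support, then $\ell(w,x_0)$ has tag $\rho$ by (N$_2$), so $u=\rho$. In that case, and when $x_0$ does not exist, the constant map with value $\rho$ proves the claim.

For each point $x\notin F$, let $\ell(w,x)=\ff^{h(x)}$ if $x\in Y$. If $x\notin Y$, let $\ell(w,x)=\pp^v$, where $v$ is the tag of $\ell(z_0,x)$. Now $w$ and $z_0$ give the same tag to every point, so (N$_2$) holds and $w$ has the same support as $z_0$. If $\ell(w,x)$ is not passive, then $x\in Y'$ and the index of $\ell(w,x)$ is $h(x)$. So (N$_3$) holds. This proves (i).

For (ii), start from a network with one point and one observer. By applying (i) transfinitely often and taking unions, we obtain a good network $M$ with this property: whenever $x,y\in M$ and $\langle a,b,\ell(x,y)\rangle$ is consistent, there is $w\in M$ with $\ell(x,w)=a$ and $\ell(w,y)=b$. (If $a$ or $b$ is an identity atom, then $x$ or $y$ already serves as $w$.) Taking $x=y$ shows that every atom occurs in $M$. Hence $X\mapsto\ell^{-1}X$ embeds $\bA(\Delta)$ in the algebra of all binary relations on $M$.
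\end{proof}

The second result was used in the proof of Lemma~\ref{core}.

\begin{theorem}\label{repCA}
Assume $\pi:\Gamma\to\Delta$ is a projection, $J$ is finite, $3\subseteq J\subseteq\beta$, and $t_0\in T^J_\beta(\Gamma)$. There is a diagram $W$ over $\Gamma$, with an element $c_i$ of sort $i$ for each $i\in\beta\setminus J$, that has the following properties. Here $\hat y$ denotes the extension of $y\in W^J$ by the $c_i$.
\begin{enumerate}
\item $\pi\circ\ell_K$ is a network for every key $K$.
\item $t_0=[\hat y]$ for some $y\in W^J$.
\item If $y\in W^J$, $i\in J$, and $t\in T^J_\beta(\Gamma)$ has the same $i$-face as $\hat y$, then $t=[\hat y(i/w)]$ for some $w\in W$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a labeling $\ell$ over $\Gamma$ \concept{acceptable} if $\pi\circ\ell$ is a good network, and call a diagram acceptable if all its labelings are. By Lemma~\ref{embed}, a network over $\Gamma$ with at most three nodes is acceptable. Theorem~\ref{rep}(i) carries over to acceptable labelings: apply it to their images, keep the labels already given, and lift the new ones along $\pi$, respecting converses. In particular, an acceptable labeling can be extended, one node at a time, to any larger set of ordinary elements.

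Start with the range of a tuple whose pattern is $t_0$, and let the $c_i$ be its entries outside $J$. This diagram is acceptable by~\eqref{three}. We show that any acceptable diagram $N$ containing it has an acceptable extension that meets a given requirement $y,i,t$ of (iii). Let $F=\{\hat y_j:j\neq i\}$.

If $t$ makes coordinate $i$ equal to another coordinate $j\in\beta$, then $t$ is determined by this equality and its $i$-face, so $w=\hat y_j$ works. Otherwise add a new element $w$, with the sort and the labels on $F\cup\{w\}$ that $t$ prescribes. These agree with $N$ on $F$, because the $i$-faces agree. It remains to complete the labelings.

Suppose $w$ is ordinary. Then there are no new keys. If a key $K$ is contained in $F$, then $F$ has at most two ordinary elements by~\eqref{three}. We use Theorem~\ref{rep}(i) to extend both $\ell_K$ and the network prescribed by $t$. If $K\not\subseteq F$, nothing is prescribed, and we extend $\ell_K$ to $w$ in any acceptable way.

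Suppose $w$ has a parameter sort. The labelings for the old keys need no change. If a new key $K$ is contained in $F\cup\{w\}$, then $t$ prescribes a network on at most three ordinary elements, and we extend it acceptably to all the ordinary elements of $N$. For any other new key we take any acceptable labeling.

The union of a chain of acceptable diagrams is acceptable, once each key that lies in no member of the chain has been given some acceptable labeling. So by transfinite recursion we can meet all the requirements that arise in a given diagram. Repeat this $\omega$ times, and let $W$ be the union. Since $J$ is finite, every $y\in W^J$ is present at some stage, so (iii) holds. Parts (i) and (ii) hold by construction.
\end{proof}

\section{\bf A non-representation result}
A \concept{basic matrix} of dimension $5$ over an atomic relation algebra is a $5\times5$ matrix $\mu$ of atoms such that $\mu_{ii}$ is below the identity, $\mu_{ji}=\con{\mu_{ij}}$, and $\mu_{ij}\leq\mu_{il}\rp\mu_{lj}$. A set $\mathcal M$ of such matrices is a \concept{relational basis} if
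\begin{enumerate}
\item[(R$_0$)] every atom is $\mu_{01}$ for some $\mu\in\mathcal M$,
\item[(R$_1$)] whenever $\mu\in\mathcal M$, $l\neq i,j$, and $\mu_{ij}\leq x\rp y$ for atoms $x,y$, some $\mu'\in\mathcal M$ has $\mu'_{il}=x$, $\mu'_{lj}=y$, and agrees with $\mu$ outside row and column $l$.
\end{enumerate}
Every algebra in $\RA_5$ is a subalgebra of an atomic relation algebra with such a basis~\cite{M83}, \cite[Ch.\,12]{HHbook}.

\begin{theorem}\label{nonrep}
Assume $H$ is a finite triangle-free graph and $\bC\in\RA_5$. There is no one-to-one map $\varphi:\bA(H)\to\bC$ that preserves $0$, $+$, $\cdot$, converse, and relative product. In particular, $\bA(H)\notin\RA_5$.
\end{theorem}
\begin{proof}
Suppose $\varphi$ is such a map. We may assume $\bC$ is atomic and has a relational basis $\mathcal M$. For an atom $a\in S(H)$, write $a$ also for the non-zero element $\varphi\{a\}$. Relative multiplication is completely additive. So if $\langle a,b,c\rangle$ is consistent and $\mu_{ij}\leq c$, then (R$_1$) lets us change row and column $l$ to obtain $\mu_{il}\leq a$ and $\mu_{lj}\leq b$.

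Choose $u\sim v$ in $H$. By (R$_0$) there is $\mu\in\mathcal M$ with $\mu_{01}\leq\ee_1$. The triples $\langle\ee_1,\ee_1,\ee_1\rangle$ and $\langle\con{(\ff^u)},\ff^v,\ee_1\rangle$ are consistent. Applying (R$_1$) to $\mu_{01}$, first with $l=2$ and then with $l=3$, we may assume
\[
\mu_{01},\mu_{02},\mu_{12}\leq\ee_1,\qquad\mu_{30}\leq\ff^u,\qquad\mu_{31}\leq\ff^v.
\]
Then $\mu_{32}\leq(\ff^u\rp\ee_1)\cdot(\ff^v\rp\ee_1)$. In $\bA(H)$ this element contains only passive atoms, since by (N$_3$) the index of any other atom in it would be adjacent to both $u$ and $v$. Since $H$ is finite and $\mu_{32}$ is an atom, $\mu_{32}\leq\pp^r$ for some $r\in H$.

The triple $\langle\kk_1,\act^r,\pp^r\rangle$ is consistent. Applying (R$_1$) to $\mu_{32}$ with $l=4$, we may also assume
\[
\mu_{43}\leq\kk_1,\qquad\mu_{42}\leq\act^r.
\]
By (N$_2$), both $\kk_1\rp\ff^u$ and $\kk_1\rp\ff^v$ are equal to $\sum_{w\in H}\ff^w$. Hence $\mu_{40}\leq\ff^{u'}$ and $\mu_{41}\leq\ff^{v'}$ for some $u',v'\in H$. Consequently
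\begin{align*}
0\neq\mu_{41}&\leq\ff^{v'}\cdot(\ff^{u'}\rp\ee_1),\\
0\neq\mu_{42}&\leq\act^r\cdot(\ff^{u'}\rp\ee_1)\cdot(\ff^{v'}\rp\ee_1).
\end{align*}
The elements on the right are therefore non-zero in $\bA(H)$. By (N$_3$), the first line gives $u'\sim v'$, and the second gives $u'\sim r$ and $v'\sim r$. This is a triangle in $H$, a contradiction.
\end{proof}

\end{document}
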